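\documentclass[a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Step[1]{\par\medskip\noindent {\sc Step~#1.}\quad}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[An elementary proof of blowup]{An elementary proof of blowup for a
Schr\"odinger equation with nonlinear source term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cazenave, Martel and Zhao showed that, if $\alpha\ge2$ and $(N-2)\alpha\le4$, the
equation
\[
u_t=i\Delta u+|u|^\alpha u\quad\mbox{on $\R^N$}
\]
has $H^1$ solutions which blow up at finitely many prescribed points, with
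prescribed profile and rates. We give a short proof of their theorem.

The error with respect to the explicit solution of $U_t=|U|^\alpha U$ is controlled
by one linear differential inequality, because the dissipation in the $L^2$
estimate absorbs the nonlinear term in the gradient estimate. The proof uses no
Cauchy theory, Strichartz estimate, Gagliardo--Nirenberg inequality or bootstrap.
It applies without change to all $\alpha>1$ and all $N\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns finite-time blowup for the Schr\"odinger equation
\begin{equation}\label{NLS}
u_t=i\Delta u+|u|^\alpha u
\end{equation}
on $\R^N$, $N\ge1$. Our only assumption on the power is
\begin{equation}\label{alpha}
\alpha>1 .
\end{equation}
By a solution on an interval $I$ we mean a function $u\in C(I,H^1(\R^N))$ such that
$|u|^{\alpha+1}$ is locally integrable and \eqref{NLS} holds in the sense of
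distributions. If $(N-2)\alpha\le4$, the nonlinearity is continuous
$H^1\to H^{-1}$, so $u\in C^1(I,H^{-1}(\R^N))$ and this is the usual notion of
strong $H^1$ solution.

Solutions of~\eqref{NLS} that blow up in finite time were constructed by Cazenave,
Martel and Zhao~\cite{CMZ} for $\alpha\ge2$ and $(N-2)\alpha\le4$. Our aim is to
give a simpler proof of their result. We begin with the model case of one blow-up
point.

\begin{thm}\label{thm1}
Assume~\eqref{alpha}. Let $A>0$,
$k>\max\{\frac{3\alpha}{\alpha-1},\frac{N\alpha}2\}$, and set
\[
f(x)=(\alpha+A|x|^k)^{-\frac1\alpha},\qquad
U(t,x)=(-t)^{-\frac1\alpha}f\bigl((-t)^{-\frac1k}x\bigr).
\]
Then \eqref{NLS} has a solution $u$ on $(-\infty,0)$ such that, as $t\uparrow0$,
\begin{gather*}
\|u(t)-U(t)\|_{H^1}\lesssim(-t)^{1-\frac1\alpha-\frac3k},\\
(-t)^{\frac1\alpha-\frac N{2k}}\|u(t)\|_{L^2}\to\|f\|_{L^2},\qquad
(-t)^{\frac1\alpha-\frac{N-2}{2k}}\|\nabla u(t)\|_{L^2}\to\|\nabla f\|_{L^2},
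\end{gather*}
and $u(t)\to A^{-\frac1\alpha}|x|^{-\frac k\alpha}$ in $H^1(\{|x|>r\})$ for all
$r>0$.
\end{thm}

For the general statement, we fix distinct points $x_1,\dots,x_J\in\R^N$, positive
numbers $\eta_1,\dots,\eta_J$, and exponents
\begin{equation}\label{H1}
\frac{3\alpha}{\alpha-1}<k_1\le\dots\le k_J,\qquad k_J>\frac{N\alpha}2,\qquad
\nu>\frac{N\alpha}2 .
\end{equation}
The profile is described by a function $\phi\in C^3(\R^N,\R)$ such that, for
$1\le j\le J$ and $1\le|\beta|\le3$,
\begin{equation}\label{H2}
\begin{cases}
\phi>0\quad\text{on }\R^N\setminus\{x_1,\dots,x_J\},\\
|y|^{-k_j}\phi(x_j+y)\to\eta_j\ \text{ and }\
|D^\beta\phi(x_j+y)|\lesssim|y|^{k_j-|\beta|}\quad\text{as }y\to0,\\
\phi(x)\gtrsim|x|^\nu\ \text{ and }\ |D^\beta\phi(x)|\lesssim\phi(x)
\quad\text{as }|x|\to\infty .
\end{cases}
\end{equation}
We set
\begin{equation}\label{theta}
\mu=1-\frac1\alpha-\frac3{k_1}\in(0,1),\qquad
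\theta=\max_{1\le j\le J}\frac{2-N}{2k_j}.
\end{equation}

\begin{thm}\label{thm2}
Assume~\eqref{alpha}--\eqref{H2}, and let
\begin{equation}\label{U}
U(t,x)=(-\alpha t+\phi(x))^{-\frac1\alpha},\qquad t<0,\ x\in\R^N .
\end{equation}
Then \eqref{NLS} has a solution $u\in C((-\infty,0),H^1(\R^N))$ such that
\begin{equation}\label{main}
\|u(t)-U(t)\|_{H^1}\lesssim(-t)^\mu,\qquad -1\le t<0 .
\end{equation}
This solution blows up at $t=0$: there are $a,b>0$, given by~\eqref{ab} below, such
that
\begin{equation}\label{rates}
(-t)^{\frac1\alpha-\frac N{2k_J}}\|u(t)\|_{L^2}\to a,\qquad
(-t)^{\frac1\alpha+\theta}\|\nabla u(t)\|_{L^2}\to b
\end{equation}
as $t\uparrow0$. Furthermore, for every open set $\omega$ at positive distance from
$\{x_1,\dots,x_J\}$,
\begin{equation}\label{profile}
u(t)\to\phi^{-\frac1\alpha}\quad\text{in }H^1(\omega)\text{ as }t\uparrow0 .
\end{equation}
\end{thm}

\begin{rem}\label{rem1}
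We compare these statements with Theorems~1.1 and~1.2 of~\cite{CMZ}.
\begin{enumerate}[{\rm (i)}]
\item Theorem~\ref{thm1} is the case $J=1$, $\phi(x)=A|x|^k$ of
Theorem~\ref{thm2}.

\item The hypotheses of~\cite{CMZ} imply ours. There, $\alpha\ge2$ and $k_1>10$,
while $\frac{3\alpha}{\alpha-1}\le6$ for $\alpha\ge2$. At infinity, it is assumed
that $|D^\beta\phi|\lesssim|x|^\nu\lesssim\phi$. At $x_j$, it is assumed that
$|y|^{|\beta|-k_j}|D^\beta\phi(x_j+y)|$ has a positive limit for every
$|\beta|\le3$. For $\beta\ne0$ we keep only the upper bound. This matters if
$N\ge2$, since $\partial_1\phi$ then vanishes somewhere in every punctured ball
around the minimum point $x_j$.

\item By~\eqref{theta}, $\theta=\frac{2-N}{2k_1}$ if $N\le2$ and
$\theta=\frac{2-N}{2k_J}$ if $N\ge3$. In the May 2018 arXiv version of~\cite{CMZ},
$k_1$ and $k_J$ are interchanged in this formula. This is a misprint, which has no
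effect if $N=2$ or $k_1=k_J$: by Lemma~\ref{lemrates}, any function
satisfying~\eqref{main} has the exponent~\eqref{theta}.
\end{enumerate}
\end{rem}

The ansatz~\eqref{U} is that of~\cite{CMZ}, and so is the general plan, which goes
back to~\cite{Merle,Martel}: one solves backwards from times close to $0$,
estimates the error $\eps=u-U$ uniformly, and takes a limit. The difficulty lies in
the estimate of $\nabla\eps$, which contains the term
\begin{equation}\label{bad}
\int(|u|^{\alpha-1}+U^{\alpha-1})\,|\nabla U|\,|\eps|\,|\nabla\eps| .
\end{equation}
In~\cite{CMZ}, the nonlinearity enters the $L^2$ estimate only through its sign.
The term~\eqref{bad} is then split into several pieces, and treated with the help
of the good term $\int|u|^\alpha|\nabla\eps|^2$, two Gagliardo--Nirenberg
inequalities and a bootstrap.

We use more than the sign. With $m=|u|^\alpha+U^\alpha$, the $L^2$ estimate
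contains the dissipation $\int m|\eps|^2$. Since
$|\nabla U|\lesssim(-t)^{-1/k_1}U$, the term~\eqref{bad} is at most a constant
times $(-t)^{-1/k_1}\int m|\eps||\nabla\eps|$, so Young's inequality suffices to
absorb it. The resulting estimate requires no smallness and no Sobolev embedding.
It also holds for Galerkin approximations, which solve an ordinary differential
equation. Hence we need no well-posedness theory for~\eqref{NLS}, the critical power
requires no separate argument, and none of our calculations is formal.

Several extensions of~\cite{CMZ} are known. Kawakami and Machihara~\cite{KM} treat
one blow-up point, $\alpha>1$ with $(N-2)\alpha\le4$, and certain complex
coefficients in front of the nonlinearity. Cazenave, Han and Martel~\cite{CHM}
obtain blowup on any compact set, for all $H^1$-subcritical powers and all
coefficients with positive real part, by correcting the ansatz to high order for
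sufficiently smooth and flat profiles. See~\cite{LZ} for $H^2$ solutions. The
proofs in~\cite{KM,CHM} again rest on the local Cauchy theory, Gagliardo--Nirenberg
inequalities and a bootstrap. We do not address $\alpha\le1$ or complex
coefficients. For blowup of the same type in parabolic and wave equations,
see~\cite{CGM,CMZwave}.

We borrow from~\cite{CHM} the pointwise form of the bounds on the ansatz, and the
idea of giving different time weights to $\eps$ and $\nabla\eps$. The use of
Galerkin's method for the dissipative equation~\eqref{back} below is classical, see
Lions~\cite{Lions}, and so is the difference quotient technique of
Lemma~\ref{lemcont}. No result from these works is used in the proof.

Section~\ref{sBack} contains some pointwise inequalities and a continuity lemma for
the time-reversed equation. The ansatz is estimated in Section~\ref{sU}. The energy
estimate, which is the heart of the proof, is in Section~\ref{sApp}, and we take
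the limit in Section~\ref{sProof}.

\section{The time-reversed equation}\label{sBack}

We set
\[
p=\alpha+2,\qquad g(z)=|z|^\alpha z,\qquad G(z)=|z|^{\frac\alpha2}z,
\]
and write $\langle z,w\rangle=\Re(z\cdot\overline w)$ in $\C$ or $\C^N$. A function
$u$ solves~\eqref{NLS} if and only if $v(t)=u(-t)$ solves
\begin{equation}\label{back}
v_t+i\Delta v+g(v)=0 .
\end{equation}

We regard $g$ as a map $\R^2\to\R^2$, with differential $g'$. For all
$z,w,\xi\in\C$,
\begin{gather}
\langle g(z)-g(w),z-w\rangle\ge\tfrac12(|z|^\alpha+|w|^\alpha)|z-w|^2,\label{g1}\\
\langle g'(z)\xi,\xi\rangle\ge|z|^\alpha|\xi|^2,\label{g2}\\
|w|\,|g'(z)-g'(w)|\lesssim(|z|^\alpha+|w|^\alpha)|z-w|,\label{g3}\\
\langle g(z)-g(w),z-w\rangle\lesssim|G(z)-G(w)|^2.\label{g4}
\end{gather}
Indeed, the two sides of~\eqref{g1} differ by
$\frac12(|z|^\alpha-|w|^\alpha)(|z|^2-|w|^2)\ge0$. The formula
$g'(z)\xi=|z|^\alpha\xi+\alpha|z|^{\alpha-2}\langle z,\xi\rangle z$
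gives~\eqref{g2}. As $\alpha>1$, $g$ is $C^2$ with
$|g''(z)|\lesssim|z|^{\alpha-1}$, and \eqref{g3} follows from the mean value
inequality. Finally, the left-hand side of~\eqref{g4} is at most
$(\alpha+1)(|z|^\alpha+|w|^\alpha)|z-w|^2$, whereas \eqref{g1} with $\frac\alpha2$
in place of $\alpha$ yields
$|G(z)-G(w)|\ge\frac12(|z|^{\frac\alpha2}+|w|^{\frac\alpha2})|z-w|$.

\begin{lem}\label{lemcont}
Let $I$ be a compact interval and let $v:I\to H^1(\R^N)$ be weakly continuous, with
$G(v)\in L^2(I,H^1(\R^N))$. If $v$ satisfies~\eqref{back} in the sense of
distributions, then $v\in C(I,H^1(\R^N))$.
\end{lem}

\begin{proof}
Since $|G(v)|^2=|v|^p$, we have $v\in L^p(I\times\R^N)$ and
$g(v)\in L^{p'}(I\times\R^N)$. Let $\tilde v$ be either $0$ or a space translate of
$v$, and put $z=v-\tilde v$, $F=g(v)-g(\tilde v)$. Then $z_t+i\Delta z+F=0$, and for
$s<t$ in $I$
\begin{equation}\label{mass}
\|z(s)\|_{L^2}^2-\|z(t)\|_{L^2}^2=2\int_s^t\!\!\int\langle F,z\rangle .
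\end{equation}
To see this, convolve the equation in $x$ with a mollifier. The mollified $z$ is in
$L^\infty(I,H^2)\cap W^{1,1}(I,L^2)$, so it satisfies~\eqref{mass} with the
mollified $F$. We then remove the mollifier, using $z\in L^p$ and $F\in L^{p'}$.

The choice $\tilde v=0$ shows that $\|v(t)\|_{L^2}$ is continuous. The choice
$\tilde v(t,x)=v(t,x+he_j)$ gives, by~\eqref{g1} and~\eqref{g4},
\[
0\le\|z(s)\|_{L^2}^2-\|z(t)\|_{L^2}^2
\lesssim\int_s^t\|G(v)-G(\tilde v)\|_{L^2}^2
\le h^2\int_s^t\|\partial_jG(v)\|_{L^2}^2 .
\]
Dividing by $h^2$ and letting $h\to0$, we see that $\|\partial_jv(t)\|_{L^2}$ is
continuous. Thus $v$ is weakly continuous in $H^1$ with continuous norm, hence
continuous.
\end{proof}

\section{Estimates of the ansatz}\label{sU}

From now on we work in reversed time. We write $k=k_1$ and
\[
V(t,x)=U(-t,x)=(\alpha t+\phi(x))^{-\frac1\alpha},\qquad t>0,
\]
so that $V_t+g(V)=0$. The construction uses only the first of the next two lemmas.
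The second one provides the blow-up rates and the profile.

\begin{lem}\label{lemV}
We have $V\in C((0,\infty),H^3(\R^N))$. Given $T\ge1$, we have for $0<t\le T$
\begin{gather}
V^\alpha\le\frac1{\alpha t},\qquad|\nabla V|\lesssim t^{-\frac1k}V,\label{V1}\\
\|\nabla\Delta V\|_{L^2}+t^{-\frac1k}\|\Delta V\|_{L^2}\lesssim t^{\mu-1},\label{V2}
\end{gather}
with constants that may depend on $T$.
\end{lem}

\begin{proof}
Let $1\le|\beta|\le3$. By~\eqref{H2},
$|D^\beta\phi|\lesssim\phi^{1-|\beta|/k_j}\le\phi^{1-|\beta|/k}$ near $x_j$, and
$|D^\beta\phi|\lesssim\phi$ elsewhere. Since $\psi=\alpha t+\phi\ge t$, it follows
that $|D^\beta\psi|\lesssim t^{-|\beta|/k}\psi$ on $\R^N$. Now $D^\beta V$ is a
linear combination of terms $V\prod_i(D^{\beta_i}\psi/\psi)$ with
$\sum_i\beta_i=\beta$. Moreover, $\psi\ge\frac tT(1+\phi)$. Therefore
\[
|D^\beta V|\lesssim t^{-\frac{|\beta|}k}V
\lesssim t^{-\frac1\alpha-\frac{|\beta|}k}(1+\phi)^{-\frac1\alpha},
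\qquad 0\le|\beta|\le3 .
\]
As $\nu>\frac{N\alpha}2$, we have $(1+\phi)^{-1/\alpha}\in L^2$. This
gives~\eqref{V1}, \eqref{V2} and, by dominated convergence, the continuity in
$H^3$.
\end{proof}

\begin{lem}\label{lemrates}
The limits~\eqref{rates} and~\eqref{profile} hold with $U$ in place of $u$, and
\begin{equation}\label{ab}
a^2=\sum_{j:\;k_j=k_J}\|f_j\|_{L^2}^2,\qquad
b^2=\sum_{j:\;\frac{2-N}{2k_j}=\theta}\|\nabla f_j\|_{L^2}^2,
\end{equation}
where $f_j(y)=(\alpha+\eta_j|y|^{k_j})^{-\frac1\alpha}$.
\end{lem}

\begin{proof}
If $\omega$ is at positive distance from the points $x_j$, then
$|\nabla\phi|\lesssim\phi$ on $\omega$. Hence
$V+|\nabla V|\lesssim\phi^{-1/\alpha}\in L^2(\omega)$ uniformly in $t$, and
\eqref{profile} follows by dominated convergence. To prove~\eqref{rates}, it remains
to consider small disjoint balls $B(x_j,r)$.

Fix $j$, let $\ell=t^{1/k_j}\le1$, and for $|y|<r/\ell$ set
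\[
\phi_t(y)=t^{-1}\phi(x_j+\ell y),\qquad
F_t(y)=(\alpha+\phi_t(y))^{-\frac1\alpha}=t^{\frac1\alpha}V(t,x_j+\ell y).
\]
By~\eqref{H2}, we have $\phi_t\gtrsim|y|^{k_j}$ and
$|D^\beta\phi_t|\lesssim|y|^{k_j-|\beta|}$ for $|\beta|\le2$, and
$\phi_t\to\eta_j|y|^{k_j}$ pointwise as $t\downarrow0$. By Ascoli's theorem the
convergence is locally in $C^1$. So $F_t\to f_j$ and $\nabla F_t\to\nabla f_j$
pointwise. For $d\in\{0,1\}$, let $\gamma_{j,d}=\frac1\alpha+\frac{2d-N}{2k_j}$.
Then
\[
\int_{B(x_j,r)}|\nabla^dV|^2=t^{-2\gamma_{j,d}}\int_{|y|<r/\ell}|\nabla^dF_t|^2,
\qquad|\nabla^dF_t|^2\lesssim(1+|y|)^{-N-2k_j\gamma_{j,d}} .
\]
If $\gamma_{j,d}>0$, the last integral tends to $\|\nabla^df_j\|_{L^2}^2$ by
dominated convergence. If $\gamma_{j,d}\le0$, we use $\ell(1+|y|)\le1+r$ to bound
the contribution of the ball by $C\int_{|y|<r/\ell}(1+|y|)^{-N}=O(|\log t|)$. We
conclude by summing over $j$, since
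\[
\max_j\gamma_{j,0}=\frac1\alpha-\frac N{2k_J}>0,\qquad
\max_j\gamma_{j,1}=\frac1\alpha+\theta>\gamma_{J,0}>0 .\qedhere
\]
\end{proof}

\section{The approximate solutions and their estimates}\label{sApp}

Let $P_n$ be the orthogonal projection of $L^2(\R^N)$ onto the space $X_n$ of
functions whose Fourier transform is supported in $\{|\xi|\le n\}$. The space $X_n$
is continuously embedded in $H^2\cap L^\infty$, and $\Delta$ is bounded on $X_n$. We
look for $v_n=V+\eps_n$, where $\eps_n(t)\in X_n$ and
\begin{equation}\label{ODE}
\begin{cases}
\partial_t\eps_n+i\Delta\eps_n+P_n\bigl[g(V+\eps_n)-g(V)+i\Delta V\bigr]=0,\\
\eps_n(\frac1n)=0 .
\end{cases}
\end{equation}
This is an ordinary differential equation in $X_n$. By Lemma~\ref{lemV}, its vector
field is continuous, and Lipschitz in $\eps_n$ on bounded sets, locally uniformly in
$t>0$. So it has a maximal $C^1$ solution on an interval $[\frac1n,T_n)$, and
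$\|\eps_n\|_{L^2}$ is unbounded if $T_n<\infty$. We set
\[
m_n=|v_n|^\alpha+V^\alpha .
\]

\begin{prop}\label{propE}
We have $T_n=\infty$. For every $T\ge1$ there is a constant $C$, independent of $n$,
such that
\begin{equation}\label{est}
\|\eps_n(t)\|_{H^1}^2+\int_{1/n}^t\int m_n\bigl(|\eps_n|^2+|\nabla\eps_n|^2\bigr)
\le Ct^{2\mu},\qquad\tfrac1n\le t\le T .
\end{equation}
\end{prop}

\begin{proof}
We omit the index $n$ in $\eps_n$, $v_n$, $m_n$, and consider times $t\le T$ with
$t<T_n$. Take the real $L^2$ scalar product of~\eqref{ODE} with $\eps$ and with
$-\Delta\eps$. Both belong to $X_n$, so $P_n$ disappears. Using~\eqref{g1} in the
first case, and $g(v)-g(V)\in H^1$ in the second, we get
\begin{gather}
\frac12\frac d{dt}\|\eps\|_{L^2}^2+\frac12\int m|\eps|^2
\le\|\Delta V\|_{L^2}\|\eps\|_{L^2},\label{E0}\\
\frac12\frac d{dt}\|\nabla\eps\|_{L^2}^2
+\int\bigl\langle\nabla[g(v)-g(V)],\nabla\eps\bigr\rangle
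\le\|\nabla\Delta V\|_{L^2}\|\nabla\eps\|_{L^2}.\label{E1}
\end{gather}
We write $\nabla[g(v)-g(V)]=g'(v)\nabla\eps+[g'(v)-g'(V)]\nabla V$. By~\eqref{g2},
\eqref{g3} and~\eqref{V1},
\[
\bigl\langle\nabla[g(v)-g(V)],\nabla\eps\bigr\rangle
\ge|v|^\alpha|\nabla\eps|^2-Ct^{-\frac1k}m\,|\eps|\,|\nabla\eps| .
\]
Moreover, $|v|^\alpha\ge\mu|v|^\alpha\ge\mu m-\frac\mu{\alpha t}$, by $\mu<1$
and~\eqref{V1}. Young's inequality thus provides a constant $M>0$, independent of
$n$, such that
\begin{equation}\label{key}
\bigl\langle\nabla[g(v)-g(V)],\nabla\eps\bigr\rangle
\ge\frac\mu2\,m|\nabla\eps|^2-\frac\mu{\alpha t}|\nabla\eps|^2
-Mt^{-\frac2k}m|\eps|^2 .
\end{equation}
The last term is a multiple of the dissipation in~\eqref{E0}. Accordingly, we set
\[
E=\|\nabla\eps\|_{L^2}^2+4Mt^{-\frac2k}\|\eps\|_{L^2}^2,\qquad
D=\int m\bigl(\mu|\nabla\eps|^2+2Mt^{-\frac2k}|\eps|^2\bigr).
\]
We add $4Mt^{-\frac2k}$ times~\eqref{E0} to~\eqref{E1}. Using~\eqref{key},
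\eqref{V2} and the fact that $t^{-\frac2k}$ is decreasing, we obtain
\begin{equation}\label{diff}
E'+D\le\frac{2\mu}{\alpha t}E+Ct^{\mu-1}\sqrt E .
\end{equation}

Fix $\tau\le T$ with $\frac1n\le\tau<T_n$, and let $Y$ be the maximum of
$t^{-\mu}\sqrt{E(t)}$ on $[\frac1n,\tau]$. Since $E(\frac1n)=0$, integration
of~\eqref{diff} gives
\begin{equation}\label{int}
E(t)+\int_{1/n}^tD\le\Bigl(\frac{Y^2}\alpha+\frac{CY}{2\mu}\Bigr)t^{2\mu},
\qquad\tfrac1n\le t\le\tau .
\end{equation}
In particular $Y^2\le\frac{Y^2}\alpha+\frac{CY}{2\mu}$. Since $\alpha>1$, this bounds
$Y$ independently of $n$ and $\tau$. As $t^{-\frac2k}\ge T^{-\frac2k}$, we deduce
\eqref{est} from~\eqref{int} for $t<T_n$. Since $T$ is arbitrary, $T_n=\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sProof}

In the first two steps, $I$ is an arbitrary compact subinterval of $(0,\infty)$, $n$
is so large that $I\subset[\frac1n,\infty)$, and the constants may depend on $I$.

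\Step1 Bounds.\quad
By~\eqref{est}, $\eps_n$ is bounded in $L^\infty(I,H^1)$. We have
$|\eps_n|^p\le2^\alpha m_n|\eps_n|^2$ and, by~\eqref{V1},
\[
|G(v_n)|^2+|\nabla G(v_n)|^2
\lesssim|v_n|^p+|v_n|^\alpha\bigl(V^2+|\nabla\eps_n|^2\bigr)
\lesssim V^p+m_n\bigl(|\eps_n|^2+|\nabla\eps_n|^2\bigr).
\]
Since $V$ is bounded in $L^2\cap L^\infty$ on $I$, \eqref{est} shows that $G(v_n)$ is
bounded in $L^2(I,H^1)$. In particular, $g(v_n)$ is bounded in
$L^{p'}(I\times\R^N)$.

\Step2 Passage to the limit.\quad
Let $\chi\in C_c^\infty(\R^N,\C)$ and $s,t\in I$. By~\eqref{ODE},
\begin{equation}\label{weak}
\int\langle\eps_n(t)-\eps_n(s),\chi\rangle
=\int_s^t\!\!\int\Bigl(\langle i\nabla\eps_n,\nabla\chi\rangle
-\langle g(v_n)-g(V)+i\Delta V,P_n\chi\rangle\Bigr).
\end{equation}
As $\widehat\chi\in L^1\cap L^2$, we have $P_n\chi\to\chi$ in $L^2\cap L^\infty$,
hence in $L^p$. By Step~1, the right-hand side of~\eqref{weak} is therefore
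$O(|t-s|^{1/p})$, uniformly in $n$. Ascoli's theorem and a diagonal extraction give
a subsequence and a weakly continuous $\eps:(0,\infty)\to H^1(\R^N)$ such that
\[
\eps_n(t)\rightharpoonup\eps(t)\quad\text{in }H^1(\R^N),\text{ for all }t>0 .
\]
By Rellich's theorem and dominated convergence, $\eps_n\to\eps$ in
$L^2_{\mathrm{loc}}((0,\infty)\times\R^N)$. After a further extraction,
$v_n\to v:=V+\eps$ almost everywhere. With the bounds of Step~1, this implies
\[
g(v_n)\rightharpoonup g(v)\ \text{ in }L^{p'}(I\times\R^N),\qquad
G(v_n)\rightharpoonup G(v)\ \text{ in }L^2(I,H^1).
\]
We may thus let $n\to\infty$ in~\eqref{weak}. Since $V_t+g(V)=0$, we find that $v$
satisfies~\eqref{back} in the sense of distributions.

\Step3 Conclusion.\quad
By Lemma~\ref{lemcont}, $v\in C((0,\infty),H^1(\R^N))$. So $u(t)=v(-t)$ is a solution
of~\eqref{NLS} on $(-\infty,0)$. Estimate~\eqref{est} with $T=1$ and the weak lower
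semicontinuity of the norm give~\eqref{main}. In particular $u(t)-U(t)\to0$ in $H^1$
as $t\uparrow0$. Since the two exponents in~\eqref{rates} are positive,
\eqref{rates} and~\eqref{profile} follow from Lemma~\ref{lemrates}. \qed

\begin{thebibliography}{9}

\bibitem{CHM} T. Cazenave, Z. Han and Y. Martel,
\emph{Blowup on an arbitrary compact set for a Schr\"odinger equation with nonlinear
source term}, arXiv:1906.02983.

\bibitem{CMZ} T. Cazenave, Y. Martel and L. Zhao,
\emph{Finite-time blowup for a Schr\"odinger equation with nonlinear source term},
Discrete Contin. Dyn. Syst. \textbf{39} (2019), 1171--1183; arXiv:1805.06415.

\bibitem{CMZwave} T. Cazenave, Y. Martel and L. Zhao,
\emph{Solutions blowing up on any given compact set for the energy subcritical wave
equation}, arXiv:1812.03949.

\bibitem{CGM} C. Collot, T.-E. Ghoul and N. Masmoudi,
\emph{Singularity formation for Burgers equation with transverse viscosity},
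arXiv:1803.07826.

\bibitem{KM} S. Kawakami and S. Machihara,
\emph{Blowup solutions for the nonlinear Schr\"odinger equation with complex
coefficient}, arXiv:1905.13037.

\bibitem{Lions} J.-L. Lions,
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non
lin\'eaires}, Dunod, Gauthier-Villars, Paris, 1969.

\bibitem{LZ} X. Liu and T. Zhang,
\emph{$H^2$ blowup result for a Schr\"odinger equation with nonlinear source term},
Electron. Res. Arch. \textbf{28} (2020), 777--794.

\bibitem{Martel} Y. Martel,
\emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical
generalized Korteweg--de Vries equations}, Amer. J. Math. \textbf{127} (2005),
1103--1140.

\bibitem{Merle} F. Merle,
\emph{Construction of solutions with exactly $k$ blow-up points for the
Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. \textbf{129}
(1990), 223--240.

\end{thebibliography}

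\end{document}
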